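# Dynamic topological logic in its original language: a finitary calculus for arbitrary spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Duque and Montacute axiomatised dynamic topological logic in its original trimodal language for scattered spaces. We remove the scatteredness hypothesis. One finitary induction rule, with a fresh-variable condition, makes the standard axioms complete for all spaces under the closure semantics, and for all $T_D$ spaces under the Cantor derivative semantics. The rule can be eliminated whenever tangles are definable. This gives finite axiomatisations for hereditarily irresolvable spaces, and an axiomatisation of the tangled derivative logic with "henceforth". We also show that the Fernández-Duque–Montacute calculus is complete for a single continuous map on the ordinal $\omega^\omega+1$.

## 1. Introduction

### Setting

The language $\mathsf L$ has countably many variables, the Boolean connectives, and modalities $\Diamond$, $\bigcirc$ (next) and $\blacksquare$ (henceforth). Put
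$$\Box\varphi=\neg\Diamond\neg\varphi,\qquad \mathsf c\varphi=\varphi\vee\Diamond\varphi,\qquad \mathsf i\varphi=\varphi\wedge\Box\varphi .$$

A *system* is a topological space $X$ with a continuous map $f:X\to X$. Variables denote arbitrary subsets of $X$, and
$$\|\bigcirc\varphi\|=f^{-1}\|\varphi\|,\qquad \|\blacksquare\varphi\|=\bigcap_{n\ge0}f^{-n}\|\varphi\|.$$
In the *c-semantics*, $\Diamond$ is closure. In the *d-semantics*, it is the Cantor derivative $d$. In both, $\mathsf c$ is closure and $\mathsf i$ is interior. The *c-logic* or *d-logic* of a class of spaces is the set of formulas valid in all systems on those spaces.

A *logic* is a normal modal logic in these three modalities, closed under substitution, that contains
$$\Diamond\Diamond p\to\Diamond p,\qquad \bigcirc\neg p\leftrightarrow\neg\bigcirc p,\qquad \mathsf c\bigcirc p\to\bigcirc\mathsf c p,$$
$$\blacksquare p\to p\wedge\bigcirc\blacksquare p,\qquad \blacksquare(p\to\bigcirc p)\to(p\to\blacksquare p).$$
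Let $\mathbf{DK4}$ be the least logic, let $\mathrm{grz}=\mathsf i(\mathsf i(p\to\mathsf ip)\to p)\to p$, and define

- $\mathbf{KM}=\mathbf{DK4}+(p\to\Diamond p)$, the calculus of Kremer and Mints [KM05];
- $\mathbf{DGL}=\mathbf{DK4}+(\Box(\Box p\to p)\to\Box p)$, the calculus of [FM23];
- $\mathbf{DHI}=\mathbf{DK4}+\mathrm{grz}$ and $\mathbf{DGrz}=\mathbf{KM}+\mathrm{grz}$.

A space is $T_D$ if every singleton is open in its closure. It is *scattered* if every nonempty subspace has an isolated point. It is *hereditarily irresolvable* (HI) if no nonempty subspace has two disjoint dense subsets. Scattered spaces are HI, and both HI spaces and $T_1$ spaces are $T_D$.

In the d-semantics, $\Diamond\Diamond p\to\Diamond p$ is valid on $T_D$ spaces and Löb's axiom is valid on scattered spaces (see [BG14]). The formula grz is valid on HI spaces (see [BMM03]). So the calculi above are sound for the corresponding classes.

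### Previous results

- Fernández-Duque and Montacute [FM23] proved that $\mathbf{DGL}$ is the d-logic of scattered spaces.
- For arbitrary spaces, Kremer and Mints conjectured that $\mathbf{KM}$ is complete. Fernández-Duque showed that the c-logic is computably enumerable [F09], equals the c-logic of $\mathbb Q$ [F12b], and is not finitely axiomatisable [F14]. He axiomatised it after adding polyadic *tangle* connectives to the language [F12a].
- Within $\mathsf L$, Chopoghloo and Moniri [CM22] gave a calculus with infinite proofs. The problem of finding a natural calculus in $\mathsf L$ with finite proofs is discussed in [F14, FM23].
- The tangled d-logic of metric spaces was axiomatised without $\blacksquare$ in [FM24]. The extension to $\blacksquare$ is stated there as an expectation.
- Completeness of $\mathbf{DGrz}$ for scattered or HI spaces was suggested in [FM23] and is posed as Question 6.2 of [BBCFG26].

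### New results

Fix $n\geq1$. A *parameter list* is a list of formulas $\pi=(\alpha_i,\beta_i,\gamma_{ij})_{1\le i,j\le n}$. The list $\bigcirc\pi$ is obtained by prefixing $\bigcirc$ to each entry. For formulas $\vec\theta=(\theta_1,\dots,\theta_n)$ put
$$H(\vec\theta,\pi)=\mathsf i\bigwedge_i\Big(\theta_i\to\beta_i\wedge\bigwedge_j(\gamma_{ij}\vee\mathsf c\theta_j)\Big),\qquad N(\vec\theta,\pi)=H(\vec\theta,\pi)\wedge\bigvee_i(\alpha_i\wedge\theta_i).$$
The rule of *net induction* is
$$(\mathrm R_n)\qquad\frac{N(\vec q,\pi)\to\psi\wedge N(\vec\theta,\bigcirc\pi)}{N(\vec q,\bigcirc\pi)\to\bigcirc\blacksquare\psi}$$
where $q_1,\dots,q_n$ are distinct variables that do not occur in $\pi$ or $\psi$. They may occur in $\vec\theta$. The rule is temporal induction with the invariant "$N(\vec q,\pi)$ holds for some choice of sets $\vec q$". We write $L+\mathrm R$ for the least logic that contains $L$ and is closed under every $\mathrm R_n$.

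**Theorem A.**

1. $\mathbf{KM}+\mathrm R$ is the c-logic of all topological spaces.
2. $\mathbf{DK4}+\mathrm R$ is the d-logic of all $T_D$ spaces, and also of all countable metric spaces.
3. $\mathbf{DK4}+\Diamond\top+\mathrm R$ is the d-logic of $\mathbb Q$.
4. In each of these three cases, no finite set of the rules $\mathrm R_n$ suffices.

The next two theorems use no additional rule.

**Theorem B.**

1. There is a single continuous map on the compact ordinal space $\omega^\omega+1$ whose d-valid formulas are exactly $\mathbf{DGL}$ and whose c-valid formulas are exactly $\mathbf{DGrz}$.
2. $\mathbf{DGL}$ is the d-logic of an ordinal $\kappa$ with the order topology if and only if $\kappa\ge\omega^\omega$.
3. $\mathbf{DHI}$ is the d-logic of HI spaces. $\mathbf{DGrz}$ is the c-logic both of HI spaces and of scattered spaces.

Part 1 implies the main theorem of [FM23]. Part 2 extends the Abashidze–Blass theorem for $\mathbf{GL}$ (see [BG14]) to dynamics. Part 3 answers the question of [BBCFG26].

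For a finite nonempty set of formulas $\Phi$, the *tangled derivative* $\Diamond^\infty\Phi$ denotes the largest set $E$ such that $E\subseteq d(E\cap\|\varphi\|)$ for all $\varphi\in\Phi$. Following [GH17], put $\mathsf c^\infty\Phi=\mathsf c\bigwedge\Phi\vee\Diamond^\infty\Phi$. Let $\mathbf{DK4}^\infty$ be $\mathbf{DK4}$ in this larger language, together with the three schemes of [FM24]:

- (Fix) $\Diamond^\infty\Phi\to\bigwedge_{\varphi\in\Phi}\Diamond(\varphi\wedge\Diamond^\infty\Phi)$;
- (Ind) $\mathsf i\big(\theta\to\bigwedge_{\varphi\in\Phi}\Diamond(\varphi\wedge\theta)\big)\to(\theta\to\Diamond^\infty\Phi)$;
- (CTan) $\mathsf c^\infty\{\bigcirc\varphi:\varphi\in\Phi\}\to\bigcirc\mathsf c^\infty\Phi$.

**Theorem C.** $\mathbf{DK4}^\infty$ is sound for systems on $T_D$ spaces and complete for systems on countable metric spaces.

**Scope.** Like Gabbay's irreflexivity rule [G81], R has a fresh-variable condition. Theorem A therefore gives a calculus with finite proofs inside $\mathsf L$, but not a pure list of axioms. We make no claim about the d-logic of spaces that are not $T_D$.

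**Sources of ideas.** Nondeterministic quasimodels and the use of Kruskal's theorem come from [GKWZ06, F09, F12a]. Letting a nearby orbit merge with a given one is adapted from [FM23]. Lemma 2 is an algebraic form of Fine's selection of maximal points [Fi85]. Lemma 9 uses the idea of defining fixed points by tangles [DO09, GH17]. The proofs do not use any earlier dynamic completeness theorem.

## 2. Nets and soundness

Fix a logic $L$. Its language may contain tangle connectives, in which case R ranges over that language. Write $\varphi\le\psi$ for $\varphi\to\psi\in L$, and identify equivalent formulas. When choosing fresh variables, we first fix formulas representing the finitely many elements involved.

This gives a Boolean algebra $\mathbb B$ on which $\bigcirc$ is a Boolean endomorphism and $\mathsf c$ is a Kuratowski closure operator. As usual, $\blacksquare x=x\wedge\bigcirc\blacksquare x$, and $x\le y\wedge\bigcirc x$ implies $x\le\blacksquare y$. Call $o$ *open* if $o=\mathsf io$. For open $o$,
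$$o\wedge\Diamond x\le\Diamond(o\wedge x),\qquad o\wedge\mathsf cx\le\mathsf c(o\wedge x).\tag{1}$$

A *$\pi$-net* is a tuple $\vec e$ such that, for all $i$,
$$e_i\le\beta_i\wedge\bigwedge_j(\gamma_{ij}\vee\mathsf ce_j).$$
The following hold both in $\mathbb B$ and for subsets of a space. The first follows from (1), since $H$ is open.

- **(N1)** For every $\vec\theta$, the tuple $(\theta_i\wedge H(\vec\theta,\pi))_i$ is a $\pi$-net.
- **(N2)** If $\vec e$ is a $\pi$-net, then $H(\vec e,\pi)=\top$, so $N(\vec e,\pi)=\bigvee_i(\alpha_i\wedge e_i)$.

**Lemma 1.** In either semantics, $\mathrm R_n$ preserves validity on each system $(X,f)$.

*Proof.* Fix a valuation. Let $S(\pi)$ be the union of the sets $\|\alpha_i\|\cap E_i$, over all $i$ and all $\pi$-nets $\vec E$ of subsets of $X$. By (N1), $\|N(\vec\theta,\pi)\|\subseteq S(\pi)$ for all $\vec\theta$, and likewise for $\bigcirc\pi$.

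Since $f[\overline E]\subseteq\overline{f[E]}$, the image under $f$ of a $\bigcirc\pi$-net is a $\pi$-net. Hence $f[S(\bigcirc\pi)]\subseteq S(\pi)$.

Suppose the premise is valid. We may reinterpret $\vec q$ as any $\pi$-net without changing the values of $\pi$, $\bigcirc\pi$ or $\psi$. By (N2), this gives $S(\pi)\subseteq\|\psi\|\cap S(\bigcirc\pi)$. So $S(\pi)$ is forward invariant and is contained in $\|\blacksquare\psi\|$. Therefore
$$\|N(\vec q,\bigcirc\pi)\|\subseteq S(\bigcirc\pi)\subseteq f^{-1}\|\blacksquare\psi\|.\qquad∎$$

If $L$ is closed under $\mathrm R_n$ and contains its premise, then also
$$N(\vec q,\pi)\le\blacksquare\psi.\tag{2}$$
To see this, substitute $\vec\theta$ for $\vec q$ in the conclusion and combine the result with the premise.

## 3. Finite covers

**Lemma 2.** For each finite $F\subseteq\mathbb B$ there is a finite set $A\subseteq\mathbb B\setminus\{\bot\}$ with $\bigvee A=\top$ such that, for all $a\in A$ and $x\in F$:

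(i) $a\le x$ or $a\le\neg x$;

(ii) if $a\wedge\mathsf cx\ne\bot$, then $a\le\mathsf cb$ for some $b\in A$ with $b\le x$.

We call $A$ a *cover for $F$*. We preorder it by $a\sqsubseteq b\iff a\le\mathsf cb$. By (i), each $x\in F$ is the join of the members of $A$ below it.

*Proof.* Let $P$ be the set of atoms of the Boolean subalgebra generated by $F$. It suffices to obtain (i) and (ii) for $x\in P$. We show that every open $U$ is the join of a finite set of nonzero elements with these two properties. The induction is on the size of $S=\{p\in P:p\wedge U\neq\bot\}$. If $S$ is empty, take the empty set.

Otherwise, apply the induction hypothesis to $U\wedge\neg\mathsf cp$ for each $p\in S$. Let $A'$ be the union of the resulting sets. It satisfies (i) and (ii). Put
$$V=\bigvee A',\qquad D=U\wedge\neg V=U\wedge\bigwedge_{p\in S}\mathsf cp.$$
For $\rho\subseteq A'$ put
$$E_\rho=D\wedge\bigwedge_{b\in\rho}\mathsf cb\wedge\bigwedge_{b\in A'\setminus\rho}\neg\mathsf cb,\qquad G_\rho=D\wedge\neg\mathsf c(D\wedge\neg E_\rho).$$
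Note that $G_\rho\le E_\rho$. The $E_\rho$ partition $D$, and $E_\rho\wedge\mathsf cE_\sigma=\bot$ unless $\sigma\subseteq\rho$. Hence $E_\rho\le G_\rho\vee\bigvee_{\sigma\subsetneq\rho}\mathsf cE_\sigma$. Induction on $|\rho|$ now gives $D\le\bigvee_\sigma\mathsf cG_\sigma$.

Let $A$ consist of $A'$ and all nonzero elements of the two forms
$$p\wedge G_\rho,\qquad p\wedge D\wedge\mathsf c(p'\wedge G_\rho)\qquad(p,p'\in S,\ \rho\subseteq A').$$
Then $\bigvee A=U$ and (i) holds.

For $r\in P\setminus S$ we have $U\wedge\mathsf cr=\bot$ by (1). So for (ii) it suffices to find, for each new $a$ and each $r\in S$, some $b\in A$ with $b\le r$ and $a\le\mathsf cb$. Each element of the second form lies below the closure of an element of the first form. We may therefore assume $a=p\wedge G_\rho$.

If some $b\in\rho$ lies below $r$, use that $b$. Otherwise $G_\rho\le\neg\mathsf c(r\wedge V)$. Then the open element
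$$O=U\wedge\neg\mathsf c(r\wedge V)\wedge\neg\mathsf c(D\wedge\neg E_\rho)$$
satisfies $G_\rho\le O$ and $O\wedge r\le G_\rho$. By (1),
$$a\le O\wedge\mathsf cr\le\mathsf c(r\wedge G_\rho).$$
So $b=r\wedge G_\rho$ is nonzero and is as required. ∎

## 4. States

In Sections 4 and 5, $L$ is closed under R, and $\Sigma$ is a finite set of formulas closed under subformulas.

A *type* is an atom of the Boolean subalgebra of $\mathbb B$ generated by $\Sigma$. A type $t$ is *crowded* if there is $\theta$ with $\bot\ne\theta\le t$ and $\theta\le\Diamond\theta$.

Write $t\lhd u$ if, for every $\Diamond\psi\in\Sigma$, the inequality $u\le\mathsf c\psi$ implies $t\le\Diamond\psi$. This relation is transitive. Since $\Diamond\mathsf c\psi=\Diamond\psi$,
$$t\wedge\Diamond u\ne\bot\quad\Longrightarrow\quad t\lhd u.\tag{3}$$

A *diagram* is a finite preordered set $(G,\sqsubseteq)$ with a map $\ell$ from $G$ to types. A *realisation* of it is a family $(e_v)_{v\in G}$ in $\mathbb B$ such that $e_v\le\ell(v)$, and $e_v\le\mathsf ce_u$ whenever $v\sqsubseteq u$. A diagram is *good* if:

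- **(G1)** it has a realisation with every $e_v\ne\bot$;
- **(G2)** whenever $\Diamond\psi\in\Sigma$ and $\ell(v)\le\Diamond\psi$, there is $u\sqsupseteq v$ with $\ell(u)\le\psi$ such that $\ell(u)\ne\ell(v)$ or $\ell(u)$ is crowded.

Fix a cover $B$ for the set of types. Label each $b\in B$ by the type above it.

**Lemma 3.** $B$ is a good diagram.

*Proof.* The family $e_b=b$ gives (G1). For (G2), let $t=\ell(b)\le\Diamond\psi$. If $b\wedge\mathsf cu\neq\bot$ for some type $u\le\psi$ other than $t$, apply Lemma 2(ii).

Otherwise $b\le o$, where $o=\neg\mathsf c(\psi\wedge\neg t)$ is open. Put $\theta=t\wedge o$. Then $o\wedge\psi\le\theta$, and by (1)
$$\bot\neq\theta\le\Diamond(o\wedge\psi)\le\Diamond\theta.$$
So $t$ is crowded. Also $\bot\neq o\wedge\psi\le t\wedge\psi$, so $t\le\psi$. Thus $b$ is its own witness. ∎

Let $Q$ be the disjoint union of all good diagrams, one of each isomorphism type. Its countably many elements are called *states*. We regard the nodes of any good diagram as states. Each set ${\uparrow}w=\{v:w\sqsubseteq v\}$ is finite. A *cluster* is an equivalence class of the relation $w\sqsubseteq v\sqsubseteq w$.

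A relation $Z$ on $Q$ is *confluent* if $wZw'$ and $w\sqsubseteq v$ imply $vZv'$ for some $v'\sqsupseteq w'$. Unions of confluent relations are confluent, so we may define:

- $\preceq$, the largest confluent relation whose pairs $(w,w')$ satisfy $\ell(w)=\ell(w')$;
- $\mapsto$, the largest confluent relation whose pairs $(w,w')$ satisfy $\ell(w)\wedge\bigcirc\ell(w')\ne\bot$.

Whether $(w,w')$ belongs to either relation depends only on the pointed diagrams ${\uparrow}w$ and ${\uparrow}w'$, up to isomorphism.

**Lemma 4.**

(a) If $w\sqsubseteq v$, and either $\ell(w)\ne\ell(v)$ or $\ell(v)$ is crowded, then $\ell(w)\lhd\ell(v)$.

(b) If $v\mapsto u$, $w\sqsubseteq u$ and $\ell(w)=\ell(u)$, then $v\mapsto w$.

(c) Let $w\mapsto v$. For $\bigcirc\psi\in\Sigma$, we have $\ell(w)\le\bigcirc\psi$ iff $\ell(v)\le\psi$. For $\blacksquare\psi\in\Sigma$, we have $\ell(w)\le\blacksquare\psi$ iff $\ell(w)\le\psi$ and $\ell(v)\le\blacksquare\psi$.

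(d) Every $W\subseteq Q$ has a finite subset $M$ such that each $w\in W$ satisfies $v\preceq w$ for some $v\in M$.

*Proof.* (a) If the labels differ, take $e$ as in (G1). Then $e_w\le\mathsf ce_v$ and $e_w\wedge e_v=\bot$, so $\bot\neq e_w\le\Diamond e_v$. If both labels equal a crowded type $t$, then $t\wedge\Diamond t\ne\bot$. In both cases (3) applies.

(b) Adding the pair $(v,w)$ to $\mapsto$ preserves both of its defining properties.

(c) This follows from $\ell(w)\wedge\bigcirc\ell(v)\neq\bot$ and $\blacksquare\psi=\psi\wedge\bigcirc\blacksquare\psi$, since types decide the members of $\Sigma$.

(d) If not, there is an infinite sequence of states with $w_i\not\preceq w_j$ for all $i<j$. Associate with a state $w$ the finite tree of strictly increasing sequences of clusters that start with the cluster of $w$. Label each node by the set of types in its last cluster. Mark the root, in addition, with $\ell(w)$.

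Kruskal's theorem [K60] implies that, in any infinite sequence of finite trees labelled from a finite set, some tree has a label-preserving order embedding into a later one. Let $g$ embed the tree of $w_i$ into that of $w_j$, where $i<j$. It preserves the root, because of the mark.

Relate $v$ to $v'$ if they have the same type and lie in the last clusters of $\nu$ and $g(\nu)$ respectively, for some node $\nu$. This relation is confluent: if $v\sqsubseteq u$, then $u$ lies in the last cluster of $\nu$ or of a child of $\nu$, and we apply $g$ to that node. Hence $w_i\preceq w_j$, a contradiction. ∎

The rule R is used only in the next two lemmas.

**Lemma 5 (one step).** Let $G\subseteq Q$ be finite and upward closed, and let $(\eta_v)$ be any realisation of $G$. There are a cover $A$ for a set containing all the $\eta_v$, and a good diagram on the disjoint union $A\sqcup B$, with the following properties.

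(a) $B$, with its original order and labels, is an upward closed subdiagram. The order on $A$ is the order of the cover.

(b) For $a\in A$ we have $a\le\bigcirc\ell(a)$. If $a\sqsubseteq b\in B$, then $a\le\bigcirc\mathsf cb$.

(c) If $a\in A$ and $a\le\eta_v$, then $v\mapsto a$.

*Proof.* Let $A$ be a cover for $\{\eta_v:v\in G\}\cup\{\bigcirc b:b\in B\}$. Since $\bigvee_b\bigcirc b=\top$, we can choose for each $a\in A$ some $b_a\in B$ with $a\le\bigcirc b_a$. Put $\ell(a)=\ell(b_a)$.

Keep the orders on $A$ and $B$. For $a\in A$ and $b\in B$, declare $a\sqsubseteq b$ if $b_{a'}\sqsubseteq b$ for some $a'\in A$ with $a\sqsubseteq a'$. This defines a preorder satisfying (a). In the situation just described,
$$a\le\mathsf ca'\le\mathsf c\bigcirc b_{a'}\le\bigcirc\mathsf cb_{a'}\le\bigcirc\mathsf cb,$$
which proves (b). Condition (G2) is inherited from $B$, because $a\sqsubseteq b_a$ and these two nodes have the same label.

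To prove (G1), index parameters by $A$. Put $\beta_a=b_a$. Put $\gamma_{aa'}=\bot$ if $a\sqsubseteq a'$, and $\gamma_{aa'}=\top$ otherwise. The formula $H$ does not depend on the $\alpha_a$, which we choose below. With $\vec q$ fresh, put
$$e_a=q_a\wedge H(\vec q,\pi)\quad(a\in A),\qquad e_b=b\quad(b\in B).$$
By (N1), $e_a\le b_a$, and $e_a\le\mathsf ce_{a'}$ whenever $a\sqsubseteq a'$ in $A$. It follows that $e$ is a realisation of $A\sqcup B$.

Suppose $e_{a_0}=\bot$ for some $a_0\in A$. Let $\alpha_{a_0}=\top$ and let the other $\alpha_a$ be $\bot$. Then $N(\vec q,\pi)=\bot$, so the premise of R holds with $\psi=\bot$. The rule gives $N(\vec q,\bigcirc\pi)\le\bigcirc\blacksquare\bot=\bot$. But $(a)_{a\in A}$ is a $\bigcirc\pi$-net. Substituting it for $\vec q$ gives $a_0=\bot$ by (N2), a contradiction.

For (c), consider the relation $\{(v,a)\in G\times A:a\le\eta_v\}$. Its pairs satisfy $\bot\ne a\le\ell(v)\wedge\bigcirc\ell(a)$. If also $v\sqsubseteq u$, then $a\le\mathsf c\eta_u$, and Lemma 2(ii) gives $a'\sqsupseteq a$ with $a'\le\eta_u$. So the relation is confluent and is contained in $\mapsto$. ∎

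Taking $\eta$ as in (G1) shows that every state has a $\mapsto$-successor.

**Lemma 6 (eventualities).** Let $\blacksquare\psi\in\Sigma$ and $w\in Q$. If every state reachable from $w$ in zero or more $\mapsto$-steps has its label below $\psi$, then $\ell(w)\le\blacksquare\psi$.

*Proof.* Let $W$ be the set of reachable states. Choose a finite $M\subseteq W$ as in Lemma 4(d), with $w\in M$. Let $G$ be the union of the summands of $Q$ that meet $M$. For $v\in G$ put
$$\delta_v=\bigvee\{b\in B:v\preceq b\}.$$
By confluence of $\preceq$, this is a realisation of $G$. Define a parameter list $\pi$ indexed by $G$:
$$\alpha_v=\begin{cases}\top&v\in M\\ \bot&\text{otherwise,}\end{cases}\qquad \beta_v=\ell(v),\qquad \gamma_{vu}=\begin{cases}\mathsf c\delta_u&v\sqsubseteq u\\ \top&\text{otherwise.}\end{cases}$$
Choose $\vec q$ fresh for $\pi$ and $\psi$. By (N1), the elements
$$\eta_v=(q_v\wedge H(\vec q,\pi))\vee\delta_v$$
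form a realisation of $G$. Apply Lemma 5 to it, and put
$$\theta_v=\bigvee\{a\in A:v\preceq a\}.$$

We claim that $\vec\theta$ is a $\bigcirc\pi$-net. Let $v\preceq a\in A$. Then $a\le\bigcirc\ell(a)=\bigcirc\beta_v$. If $v\sqsubseteq u$, confluence gives $x\sqsupseteq a$ in $A\sqcup B$ with $u\preceq x$. There are two cases.

- If $x\in A$, then $a\le\mathsf cx\le\mathsf c\theta_u$.
- If $x\in B$, then $u\preceq x$ also holds for the original copy of $B$, by Lemma 5(a). So $x\le\delta_u$, and Lemma 5(b) gives $a\le\bigcirc\mathsf c\delta_u=\bigcirc\gamma_{vu}$.

This proves the claim. By (N2), $N(\vec\theta,\bigcirc\pi)=\bigvee_{u\in M}\theta_u$.

Now let $v\in M$ and $a\in A$ with $a\le\eta_v$. Then $v\mapsto a$, so $a\in W$. Hence $u\preceq a$ for some $u\in M$, and $a\le\theta_u$. Since also $\eta_v\le\ell(v)\le\psi$, we obtain
$$N(\vec q,\pi)\le\bigvee_{v\in M}\eta_v\le\psi\wedge N(\vec\theta,\bigcirc\pi).$$

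This is the premise of R, so $N(\vec q,\pi)\le\blacksquare\psi$ by (2). Take a realisation $\vec e$ of $G$ with nonzero entries. It is a $\pi$-net, and substituting it for $\vec q$ gives $e_w\le\blacksquare\psi$. So the type $\ell(w)$ meets $\blacksquare\psi$, and therefore lies below it. ∎

Call an infinite $\mapsto$-path $(w_k)$ *fair* if, for every $\blacksquare\psi\in\Sigma$, infinitely many $k$ satisfy $\ell(w_k)\le\blacksquare\psi\vee\neg\psi$. Fairness depends only on a tail of the path.

**Corollary 7.** Every finite path extends to a fair path. On a fair path, for $\blacksquare\psi\in\Sigma$,
$$\ell(w_k)\le\blacksquare\psi\iff\ell(w_j)\le\psi\text{ for all }j\ge k.$$

*Proof.* By Lemma 6, from any state one can reach a state whose label is below $\blacksquare\psi\vee\neg\psi$. Treat the formulas $\blacksquare\psi\in\Sigma$ cyclically, taking one further successor step in each round. This produces a fair path.

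The forward implication follows from Lemma 4(c). For the converse, fairness gives $j\ge k$ with $\ell(w_j)\le\blacksquare\psi$, and Lemma 4(c) carries this back to $k$. ∎

## 5. From states to a metric system

The construction has a *thin* and a *thick* version. Write $w\ll v$ if $w\sqsubseteq v$ and one of the following holds:

- $\ell(w)\ne\ell(v)$;
- we are in the thick version and $\ell(v)$ is crowded.

By Lemma 4(a), $w\ll v$ implies $\ell(w)\lhd\ell(v)$.

### Threads

Fix a state $w_*$ and an injection $h:\mathbb N^{<\omega}\to\mathbb N$. We build a prefix-closed subset of $\mathbb N^{<\omega}$, whose members are called *threads*. Each thread $s$ receives

- a birth time $\mathrm b(s)\in\mathbb N$;
- a merging time $\mathrm m(s)$ with $\mathrm b(s)<\mathrm m(s)\le\infty$;
- a fair path $(w_s^k)_{k\ge\mathrm b(s)}$.

The empty thread has birth time $0$, merging time $\infty$, and any fair path starting at $w_*$.

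Suppose $s$ has been constructed. A *request* of $s$ is a pair $(k,v)$ with $k\ge\mathrm b(s)$ and $w_s^k\ll v$. If there are no requests, $s$ has no children. Otherwise, enumerate the requests so that each occurs infinitely often. For the $n$-th request $(k,v)$, create the child $r=s^\frown n$ with $\mathrm b(r)=k$ and $w_r^k=v$.

For the integers $j$ with $k\le j<h(r)$, in increasing order, proceed as follows. We have $w_s^j\sqsubseteq w_r^j$, so confluence gives $u\sqsupseteq w_s^{j+1}$ with $w_r^j\mapsto u$.

- If $\ell(u)\ne\ell(w_s^{j+1})$, put $w_r^{j+1}=u$ and continue.
- Otherwise stop. Put $\mathrm m(r)=j+1$ and $w_r^i=w_s^i$ for all $i>j$. This is a path by Lemma 4(b), and it is fair.

If the second case never occurs, put $\mathrm m(r)=\infty$ and extend the finite path to any fair path.

Birth times do not decrease along branches. For every child $r$ of $s$:

- **(P1)** if $k\ge\mathrm m(r)$, then $w_r^k=w_s^k$;
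- **(P2)** if $\mathrm b(r)\le k<\mathrm m(r)$ and $k\le h(r)$, then $w_s^k\ll w_r^k$.

### The space

For $k\in\mathbb N$ let
$$X_k=\{(s,k):s\text{ a thread},\ \mathrm b(s)\le k<\mathrm m(s)\}.$$
For $x=(s,k)$ write $w(x)=w_s^k$, $\ell(x)=\ell(w_s^k)$ and $h(x)=h(s)$. The prefix order $\subseteq$ on threads makes $X_k$ a rooted tree.

Give $X_k$ the topology generated by the cones $[x]=\{y\in X_k:x\subseteq y\}$ and their complements. A neighbourhood base at $x$ consists of the sets
$$[x]\setminus([y_1]\cup\dots\cup[y_n]),\qquad x\subsetneq y_1,\dots,y_n.\tag{4}$$
Let $X$ be the topological sum of the $X_k$. It is countable and Hausdorff and has a countable base of clopen sets. Hence it is metrisable.

For $x\in X_k$ put
$$U(x)=[x]\setminus\bigcup\{[y]:x\subsetneq y,\ h(y)<k\}.$$
Since $h$ is injective, the union is finite. So $U(x)$ is an open neighbourhood of $x$. Moreover:

- **(P3)** if $y,z\in U(x)$ and $y\subsetneq z$, then there is a $\ll$-chain with at least one step from $w(y)$ to $w(z)$.

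To see this, follow the threads from that of $y$ to that of $z$. All of them are born by time $k$. A step to a thread that has merged by time $k$ leaves the state at time $k$ unchanged, by (P1). Any other step goes to a thread $r$ with $h(r)\ge k$, because $z\in U(x)$. By (P2) it is a $\ll$-step. The last step is of this second kind.

### The map

Define $f(s,k)=(r,k+1)$, where $r$ is the longest prefix of $s$ with $(r,k+1)\in X_{k+1}$.

For any $(r,k+1)\in X_{k+1}$, the preimage of its cone is $\{(s,k)\in X_k:r\subseteq s\}$. This is the cone of $(r,k)$ if $\mathrm b(r)\le k$, and it is empty otherwise. So $f$ is continuous.

If $f(s,k)=(r,k+1)$, then (P1) gives $w_r^j=w_s^j$ for all $j\geq k+1$. By induction on $n$,
$$w(f^n(s,k))=w_s^{k+n}.\tag{5}$$

For $\psi\in\Sigma$ let $\lambda(\psi)=\{x\in X:\ell(x)\le\psi\}$. Let $K$ be the set of points whose label is crowded.

**Lemma 8.** On $\Sigma$, the map $\lambda$ satisfies the semantic clauses for the Boolean connectives, $\bigcirc$ and $\blacksquare$. For $\Diamond\psi\in\Sigma$,
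$$\lambda(\Diamond\psi)=d\lambda(\psi)\cup(K\cap\lambda(\psi)).\tag{6}$$
In the thick version we also have $\lambda(\Diamond\psi)=d\lambda(\psi)$.

*Proof.* The Boolean clauses hold because types decide $\Sigma$. The temporal clauses follow from (5), Lemma 4(c) and Corollary 7.

If $x\in d\lambda(\psi)$, some $y\in U(x)\setminus\{x\}$ has $\ell(y)\le\psi$, and $\ell(x)\lhd\ell(y)$ by (P3). If $x\in K\cap\lambda(\psi)$, then $\ell(x)\lhd\ell(x)$ by Lemma 4(a). In both cases $\ell(x)\le\Diamond\psi$.

Conversely, let $x=(s,k)\in\lambda(\Diamond\psi)$. Take a witness $v\sqsupseteq w(x)$ from (G2). If $w(x)\ll v$, then infinitely many children of $s$ answer the request $(k,v)$. They give points of $X_k\cap\lambda(\psi)$, and each set (4) contains all but finitely many of these points. So $x\in d\lambda(\psi)$.

The remaining case occurs only in the thin version. There $\ell(v)=\ell(x)$ is crowded, so $x\in K\cap\lambda(\psi)$. ∎

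If $\varphi_0\in\Sigma$ is $L$-consistent, some $b\in B$ has $\ell(b)\le\varphi_0$. Taking $w_*=b$ makes $\lambda(\varphi_0)$ nonempty. We call the resulting system, with the valuation $p\mapsto\lambda(p)$, the thin or thick *model of $\varphi_0$*.

### Proof of Theorem A(1–3)

Soundness follows from Lemma 1. For completeness, take the thick model of a consistent formula.

For (1), every type $t$ satisfies $t\le\Diamond t$, so $K=X$. Then (6) says that $\lambda(\Diamond\psi)$ is the closure of $\lambda(\psi)$. By induction on formulas, $\lambda$ gives the truth sets in the c-semantics.

For (2), the last sentence of Lemma 8 shows in the same way that $\lambda$ gives the truth sets in the d-semantics.

For (3), include $\Diamond\top$ in $\Sigma$. Then $dX=X$. By Sierpiński's theorem, a nonempty countable metrisable space without isolated points is homeomorphic to $\mathbb Q$. ∎

## 6. Eliminating the rule

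Say that a logic $L$ *has $n$-tangles* if, for each $1\le m\le n$, there is a formula $\tau(p_1,\dots,p_m)$ such that for all $\vec x$ and $\theta$:

- **(T1)** $\tau(\vec x)\le\mathsf c(x_i\wedge\tau(\vec x))$ for all $i$;
- **(T2)** if $\theta\le\mathsf c(x_i\wedge\theta)$ for all $i$, then $\theta\le\tau(\vec x)$;
- **(T3)** $\tau(\bigcirc\vec x)\le\bigcirc\tau(\vec x)$.

By (T1) and (T2), $\tau$ is monotone. By (T2), $x\le\tau(x)$ when $m=1$.

**Lemma 9.** A logic that has $n$-tangles is closed under $\mathrm R_n$.

*Proof.* We define the greatest $\pi$-net by formulas. For $i\in S\subseteq\{1,\dots,n\}$ put
$$Y_i^0=\bot,\qquad Z^k_{i,S}=\beta_i\wedge\bigwedge_{j\notin S}(\gamma_{ij}\vee\mathsf cY_j^k),$$
$$Y_i^{k+1}=Y_i^k\vee\bigvee_{S\ni i}\Big(Z^k_{i,S}\wedge\tau\big((Z^k_{j,S})_{j\in S}\big)\Big).$$
Write $\vec Y(\pi)=(Y_i^{2n})_i$.

*Step 1: each $\vec Y^k$ is a $\pi$-net.* Use induction on $k$. The disjunct of $Y^{k+1}_i$ indexed by $S$ lies below $\beta_i$. For $j\notin S$ it lies below $\gamma_{ij}\vee\mathsf cY_j^{k+1}$. For $j\in S$ it lies below $\mathsf cY_j^{k+1}$, by (T1).

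*Step 2: $Y_i(\bigcirc\pi)\le\bigcirc Y_i(\pi)$.* This follows by induction on $k$ from monotonicity, (T3) and $\mathsf c\bigcirc x\le\bigcirc\mathsf cx$.

*Step 3: every $\pi$-net $\vec\eta$ satisfies $\eta_i\le Y_i(\pi)$.* Let $A$ be a cover for $\{\eta_1,\dots,\eta_n\}$. For $a\in A$ put
$$J(a)=\{j:\ b\le\eta_j\text{ for some }b\sqsupseteq a\}.$$
By Lemma 2(ii), if $a\le\eta_i$ and $j\notin J(a)$, then $a\le\gamma_{ij}$. It suffices to prove, by induction on $m$,
$$a\le\eta_i\ \text{ and }\ |J(a)|\le m\quad\Longrightarrow\quad a\le Y_i^{2m}.$$
The case $m=0$ is vacuous, since $i\in J(a)$.

Let $m\geq 1$ and fix $j\in J(a)$. Choose $b\sqsupseteq a$ with $b\le\eta_j$, whose cluster $C$ is maximal among such choices. Every $y$ strictly above $C$ has $J(y)\subseteq J(a)\setminus\{j\}$. Let
$$S=\{s:x\le\eta_s\text{ for some }x\in C\}.$$

Suppose $x\in C$, $x\le\eta_s$ and $r\notin S$. Either $x\le\gamma_{sr}$, or there is $y\sqsupseteq x$ with $y\le\eta_r$. In the latter case $y\notin C$, so $y\le Y_r^{2m-2}$ by the induction hypothesis, and $x\le\mathsf cY_r^{2m-2}$. Hence $x\le Z_{s,S}^{2m-2}$.

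It follows that $\theta=\bigvee C$ satisfies $\theta\le\mathsf c(Z_{s,S}^{2m-2}\wedge\theta)$ for every $s\in S$. By (T2), $b\le Y_j^{2m-1}$.

We have shown that $a\le\mathsf cY_j^{2m-1}$ for all $j\in J(a)$. For the other $j$ we have $a\le\gamma_{ij}$. Therefore $a\le Z^{2m-1}_{i,\{i\}}\le Y_i^{2m}$.

*Step 4: the rule.* Put $I(\pi)=\bigvee_i(\alpha_i\wedge Y_i(\pi))$. By Step 1 and (N2), $N(\vec Y(\pi),\pi)=I(\pi)$. By (N1), Step 3 applied to $\bigcirc\pi$, and Step 2, every tuple $\vec\zeta$ satisfies
$$N(\vec\zeta,\bigcirc\pi)\le I(\bigcirc\pi)\le\bigcirc I(\pi).$$
Suppose the premise of $\mathrm R_n$ is in $L$. Substituting $\vec Y(\pi)$ for $\vec q$ leaves $\pi$ and $\psi$ unchanged and gives $I(\pi)\le\psi\wedge\bigcirc I(\pi)$. Hence $I(\pi)\le\blacksquare\psi$, and so $N(\vec q,\bigcirc\pi)\le\bigcirc\blacksquare\psi$. ∎

### Proof of Theorem A(4)

Fernández-Duque [F14] defines extensions $\mathsf{DTL}^n$ of $\mathbf{KM}$ in the language with tangled closure. Their axioms give (T1) and (T2) for all arities, and (T3) for arities at most $n$. He proves that each $\mathsf{DTL}^n$ fails to derive some c-valid formula $\varphi_n\in\mathsf L$. (His countermodels interpret $\bigcirc$ and $\blacksquare$ in the standard way, so the choice of purely temporal axioms does not matter.)

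By Lemma 9, $\mathsf{DTL}^n$ is closed under $\mathrm R_1,\dots,\mathrm R_n$. So it contains each of our three calculi restricted to these rules.

Replace $\Diamond$ by $\mathsf c$ throughout $\varphi_n$. The resulting formula is valid on all systems in both semantics. It is equivalent to $\varphi_n$ in $\mathbf{KM}$, so none of the restricted calculi derives it. ∎

## 7. Ordinals and hereditarily irresolvable spaces

**Lemma 10.** Suppose $\mathrm{grz}\in L$. Then $L$ is closed under R. In its thin models, each $X_k$ is compact and has finite Cantor–Bendixson rank.

*Proof.* Put $\tau(\vec x)=\mathsf c\bigwedge_i x_i$. Properties (T1) and (T3) are immediate. For (T2), consider the formula
$$\mathsf i\Big(q\to\bigwedge_i\mathsf c(p_i\wedge q)\Big)\to\Big(q\to\mathsf c\bigwedge_ip_i\Big).$$
It is valid on finite posets, with $\mathsf i$ read as the box: a maximal $q$-point above the given point satisfies every $p_i$. The modal logic Grz is complete for finite posets [CZ97], so the formula belongs to $L$. This gives (T2), and Lemma 9 gives closure under R.

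Next suppose $w\sqsubseteq v\sqsubseteq w$ in $Q$, and take $e$ as in (G1). By (T2),
$$\bot\ne e_w\vee e_v\le\mathsf c(\ell(w)\wedge\ell(v)),$$
so $\ell(w)=\ell(v)$. In the thin version, therefore, $w\ll v$ implies $|{\uparrow}v|<|{\uparrow}w|$.

Call $y\in X_k$ *exceptional* if it is the root or $h(y)<k$. There are finitely many exceptional points. If $z$ is a non-exceptional immediate successor of $y$ in the tree $X_k$, then $w(y)\ll w(z)$ by (P1) and (P2). So every point is at most $|{\uparrow}w(y)|$ levels above some exceptional $y$. Hence $X_k$ has finite height.

By (4), each neighbourhood of $x$ contains the cones of all but finitely many immediate successors of $x$. Induction on the height $n$ of $[x]$ now shows that $[x]$ is compact and disjoint from $d^{n+1}X_k$. ∎

### Proof of Theorem B(1) and B(2)

The logic $\mathbf{GL}$ proves grz (see [CZ97]), so Lemma 10 applies to both $\mathbf{DGL}$ and $\mathbf{DGrz}$.

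In $\mathbf{DGL}$, the inequality $\theta\le\Diamond\theta$ implies $\theta=\bot$, by Löb's axiom. So $K=\varnothing$. By Lemma 8, the thin model of a $\mathbf{DGL}$-consistent formula satisfies it in the d-semantics.

In $\mathbf{DGrz}$ we have $K=X$. So the thin model of a $\mathbf{DGrz}$-consistent formula satisfies it in the c-semantics.

Take the sum of these models, one for each consistent formula of each of the two logics. Its space is a sum of countably many countable compact Hausdorff pieces $X_k$. Let $Y$ be its one-point compactification, and extend the map by $f(\infty)=\infty$. The preimage of each piece lies within a single piece, so the extension is continuous.

Each model is open and forward invariant in $Y$, so truth in it is unchanged. Since $Y$ is scattered, both logics are sound for $(Y,f)$. They are therefore exactly its sets of valid formulas in the respective semantics.

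The pieces have finite ranks. These ranks are unbounded, since every $\Diamond^n\top$ is $\mathbf{DGL}$-consistent. Hence $\bigcap_n d^nY=\{\infty\}$. By the Mazurkiewicz–Sierpiński theorem [MS20], a countable compact Hausdorff space whose $\omega$-th derivative is a single point is homeomorphic to $\omega^\omega+1$. This proves (1).

For (2), restricting $f$ to $Y\setminus\{\infty\}$ gives completeness for $\omega^\omega$. If $\kappa>\omega^\omega$, then $\omega^\omega+1$ is clopen in $\kappa$, and we extend $f$ by the identity. If $\kappa<\omega^\omega$, then $\kappa$ validates some $\Box^n\bot$, which is not in $\mathbf{DGL}$. ∎

### Proof of Theorem B(3)

The statement about $\mathbf{DGrz}$ follows from (1) and soundness. It remains to prove completeness of $\mathbf{DHI}$.

Take the thin model $(X,f)$ of a $\mathbf{DHI}$-consistent formula. By Lemma 10, $X$ is scattered. We replace each point of $K$ by an HI space without isolated points.

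Let $Z$ be $\mathbb N$ with the topology $\mathcal U\cup\{\varnothing\}$, where $\mathcal U$ is a nonprincipal ultrafilter. It has no isolated points. It is HI, because a subspace outside $\mathcal U$ is discrete, while every dense subset of a subspace in $\mathcal U$ belongs to $\mathcal U$.

Put $Z_x=Z$ for $x\in K$, and $Z_x=\{0\}$ otherwise. Let $X'=\{(x,z):x\in X,\ z\in Z_x\}$, with projection $\mathrm{pr}:X'\to X$. As basic neighbourhoods of $(x,z)$ take the sets
$$\mathrm{pr}^{-1}(V\setminus\{x\})\cup(\{x\}\times O),$$
where $V\ni x$ is open in $X$ and $O\ni z$ is open in $Z_x$. Since $X$ is $T_1$, this defines a topology in which these sets are open.

Both $\mathrm{pr}$ and the section $x\mapsto(x,0)$ are continuous. So $f'(x,z)=(f(x),0)$ is continuous, and $\mathrm{pr}\circ f'=f\circ\mathrm{pr}$. From the definition of the neighbourhoods, for $S\subseteq X$,
$$d(\mathrm{pr}^{-1}S)=\mathrm{pr}^{-1}\big(dS\cup(K\cap S)\big).$$
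By Lemma 8, the sets $\mathrm{pr}^{-1}\lambda(\psi)$ are therefore the truth sets of a model on $(X',f')$ in the d-semantics.

Finally, $X'$ is HI. Let $E\subseteq X'$ be nonempty, and let $x$ be isolated in $\mathrm{pr}[E]$. Then $E\cap\mathrm{pr}^{-1}(x)$ is nonempty, open in $E$, and homeomorphic to a subspace of $Z_x$. Two disjoint dense subsets of $E$ would restrict to two disjoint dense subsets of this subspace, which is impossible. ∎

## 8. The tangled derivative: proof of Theorem C

Let $L=\mathbf{DK4}^\infty$.

**Closure under R.** We check that $\tau=\mathsf c^\infty$ satisfies (T1)–(T3). Property (T1) follows from (Fix), and (T3) is (CTan).

For (T2), suppose $\theta\le\mathsf c(\varphi\wedge\theta)$ for all $\varphi\in\Phi$. Put $\theta'=\theta\wedge\neg\mathsf c\bigwedge\Phi$. By (1), $\theta'\le\mathsf c(\varphi\wedge\theta')$ for all $\varphi\in\Phi$. Hence
$$\theta'=\bigvee_{\varphi\in\Phi}(\theta'\wedge\neg\varphi)\le\Diamond\theta'.$$
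So $\theta'\le\Diamond\mathsf c(\varphi\wedge\theta')=\Diamond(\varphi\wedge\theta')$ for all $\varphi\in\Phi$. By (Ind), $\theta'\le\Diamond^\infty\Phi$, which proves (T2). By Lemma 9, $L$ is closed under R.

**Soundness.** (Fix) and (Ind) are valid by the definition of $\Diamond^\infty$ and (1). So the proofs of (T1) and (T2) also apply to subsets of a $T_D$ space. They show that $\mathsf c^\infty\Phi$ denotes the largest $E$ with $E\subseteq\overline{E\cap\|\varphi\|}$ for all $\varphi\in\Phi$. By continuity, $E\subseteq\overline{E\cap f^{-1}S}$ implies $f[E]\subseteq\overline{f[E]\cap S}$. Hence (CTan) is valid.

**Completeness.** Let $\varphi_0$ be consistent. Choose a finite subformula-closed $\Sigma\ni\varphi_0$ which, with each $\chi=\Diamond^\infty\Phi$, contains $\Diamond(\varphi\wedge\chi)$ for all $\varphi\in\Phi$. Take the thick model of $\varphi_0$. Given Lemma 8, it remains to show that for each such $\chi$, the set $\lambda(\chi)$ is the largest $E$ satisfying
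$$E\subseteq d(E\cap\lambda(\varphi))\quad\text{for all }\varphi\in\Phi.\tag{7}$$
By (Fix) and Lemma 8, $\lambda(\chi)$ satisfies (7).

Conversely, let $E$ satisfy (7) and let $x\in E$. For each $y\in U(x)$, the set $U(x)\cap[y]$ is a neighbourhood of $y$. So we can choose
$$x=x_0\subsetneq x_1\subsetneq\cdots$$
in $E\cap U(x)$, visiting each $\lambda(\varphi)$ with $\varphi\in\Phi$ infinitely often. By (P3), there is an infinite chain $w(x)=v_0\ll v_1\ll\cdots$ in which each $\varphi\in\Phi$ satisfies $\ell(v_n)\le\varphi$ infinitely often.

Since ${\uparrow}v_0$ is finite, the chain eventually stays in one cluster $C$. Each $\varphi\in\Phi$ lies above some label in $C$. We claim that every label in $C$ lies below $\chi$.

- Suppose $C$ has at least two labels. Take $e$ as in (G1). For $u,v\in C$ with different labels, $e_u\le\Diamond e_v$. For equal labels the same holds, by passing through a node with a different label and using $\Diamond\Diamond e_v\le\Diamond e_v$. So $\theta=\bigvee_{u\in C}e_u$ satisfies $\theta\le\Diamond(\varphi\wedge\theta)$ for all $\varphi\in\Phi$.
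- Suppose $C$ has a single label $t$. Then $t\le\bigwedge\Phi$. Also $t$ is crowded, since $C$ contains a $\ll$-step. Choose a nonzero $\theta\le t$ with $\theta\le\Diamond\theta$. Again $\theta\le\Diamond(\varphi\wedge\theta)$ for all $\varphi\in\Phi$.

In both cases (Ind) gives $\theta\le\chi$, and every label in $C$ meets $\theta$. This proves the claim.

Choose $\varphi\in\Phi$ and $n\ge1$ with $\ell(v_n)\le\varphi\wedge\chi$. Since $\ell(x)\lhd\ell(v_n)$, we get
$$\ell(x)\le\Diamond(\varphi\wedge\chi)\le\mathsf c\chi.$$
Finally, (Fix) and transitivity give $\mathsf c\chi\le\Diamond(\varphi'\wedge\mathsf c\chi)$ for all $\varphi'\in\Phi$. So $\mathsf c\chi\le\chi$ by (Ind), and $x\in\lambda(\chi)$.

Thus $\lambda$ gives the truth sets of all formulas in $\Sigma$, and $\varphi_0$ is satisfied in a system on a countable metric space. ∎
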